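\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\bB}{\mathbb{B}}\newcommand{\bC}{\mathbb{C}}\newcommand{\bT}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}\newcommand{\B}{\mathcal{B}}\newcommand{\cC}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}\newcommand{\cH}{\mathcal{H}}\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}\newcommand{\M}{\mathcal{M}}\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathcal{R}}\newcommand{\cS}{\mathcal{S}}\newcommand{\cU}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\fH}{\mathfrak{H}}\newcommand{\fK}{\mathfrak{K}}\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fT}{\mathfrak{T}}\newcommand{\fq}{\mathfrak{q}}\newcommand{\fe}{\mathfrak{e}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\eps}{\varepsilon}\renewcommand{\phi}{\varphi}
\newcommand{\wh}{\widehat}\newcommand{\ol}{\overline}
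\newcommand{\re}{\operatorname{Re}}\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}\newcommand{\dist}{\operatorname{dist}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title{Analytic functionals for split operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clou\^atre, Martin and Timko determined when a functional annihilating the non-commutative disc algebra extends weak-$*$ continuously to the associated weak-$*$ closed operator system. Their proof depends on a rigidity theorem for free semigroup algebras. We prove an extension theorem for every weak-$*$ closed unital operator algebra that has a weak-$*$ continuous multiplicative projection onto its diagonal: a bounded functional on the sum of the algebra and its adjoint which is weak-$*$ continuous on each summand extends weak-$*$ continuously, with the same norm, to the weak-$*$ closure of the sum. The statement is false without the projection. As a consequence, the Clou\^atre--Martin--Timko criterion becomes an exact distance formula, valid for tensor algebras of $\rC^*$-correspondences. We also obtain the F. and M. Riesz theorem at the level of operator systems for all regular unitarily invariant spaces on the ball, including the Drury--Arveson space.
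\end{abstract}

\maketitle

\section{Introduction}

By the theorem of F. and M. Riesz, a bounded functional on $\rC(\bT)$ that vanishes on the disc algebra is the restriction of a weak-$*$ continuous functional on $L^\infty(\bT)$. These two spaces are the norm closed and the weak-$*$ closed operator system generated by the disc algebra. The statement therefore makes sense for any concrete operator algebra, and this paper is concerned with deciding when it is true and measuring its failure when it is not.

We fix the following notation. Let $\A\subset B(\fH)$ be a norm closed algebra containing the identity, and let $\M$ be its weak-$*$ closure. Write $\A^\dagger=\{a^*:a\in\A\}$. Let $\cS$ and $\V$ be the norm closure and the weak-$*$ closure of $\A+\A^\dagger$, and let $\fT=\rC^*(\A)$. A bounded functional on $\cS$ is \emph{analytic} if it annihilates $\A$. We denote by $\N\subset\cS^*$ the space of functionals that extend weak-$*$ continuously to $\V$.

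Clou\^atre, Martin and Timko \cite{CMT} studied the case where $\A$ is Popescu's non-commutative disc algebra $\A_d$ on the Fock space, with $d$ finite. They found that for $d\geq2$ an analytic functional $\tau$ need not lie in $\N$, and they proved in \cite[Theorem B]{CMT} that
\begin{equation}\label{Eq:CMT}
\tau\in\N\quad\Longleftrightarrow\quad \wh\tau(\fq a^*-a^*\fq)=0\ \text{ for all }a\in\A_d.
\end{equation}
Here $\wh\tau$ is the canonical extension of $\tau$ to the bidual, and $\fq\in\A_d^{**}$ is the universal structure projection \cite{DKP},\cite{DLP}. The passage from the algebra to the operator system in their proof rests on a rigidity theorem of Kennedy \cite[Theorem 3.6]{Ken} for free semigroup algebras. For multiplier algebras of certain complete Nevanlinna--Pick spaces they obtained weak-$*$ continuity on $\A^\dagger$ only \cite[Theorem 6.4]{CMT}, and they identified the absence of a rigidity theorem as the reason why $\V$ was out of reach.

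Jury, Martin and Timko \cite{JMT} later described the obstruction for $\A_d$ in a second way, by means of the Lebesgue decomposition of non-commutative measures. Analytic functionals and F. and M. Riesz properties for more general operator algebras are studied in \cite{KY},\cite{CT},\cite{CH},\cite{BC}. Those papers are concerned with weak-$*$ continuity on the algebra itself, or on an ambient $\rC^*$-algebra. Our concern is the step from the two algebras $\A$ and $\A^\dagger$ to their sum. The difficulty is that $a+b^*$ may stay bounded while $a$ and $b$ do not.

We show that this step can be taken in great generality. Call $\M$ \emph{split} if there is a weak-$*$ continuous homomorphism from $\M$ onto its diagonal $\M\cap\M^\dagger$ that fixes the diagonal pointwise. When the diagonal is $\bC I$, this only asks for one weak-$*$ continuous character. Multiplier algebras of reproducing kernel Hilbert spaces, weak-$*$ closures of tensor algebras on Fock spaces, and subdiagonal algebras are all split. We say that $\A$ is \emph{amply dense} in $\M$ if every pair $(a,c)\in\M\times\M^\dagger$ with $\|a+c\|\leq1$ is a weak-$*$ limit of such pairs from $\A\times\A^\dagger$. This holds trivially if $\A=\M$, and in our other examples it comes from Fej\'er means. Finally, let $\J$ be the kernel of the canonical weak-$*$ continuous homomorphism $\A^{**}\to\M$. Our main result combines Theorem \ref{T:ext} and Corollary \ref{C:J}.

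\begin{theoremx}\label{T:A}
Assume that $\M$ is split and that $\A$ is amply dense in $\M$. A bounded functional on $\cS$ extends weak-$*$ continuously to $\V$ if and only if its restrictions to $\A$ and $\A^\dagger$ extend weak-$*$ continuously to $\M$ and $\M^\dagger$. The extension to $\V$ has the same norm.

Consequently, an analytic functional $\tau$ lies in $\N$ if and only if $\wh\tau$ annihilates $\J^\dagger$, and all analytic functionals lie in $\N$ if and only if $\J$ is self-adjoint.
\end{theoremx}

Neither hypothesis can be removed. Ample density is a necessary condition for the norm preserving extension property. Splitness is not necessary, but Example \ref{E:counter} shows that without it the theorem fails even for analytic functionals and commutative $\A=\M$.

After the preliminary Section \ref{S:prelim}, we develop our main tool in Section \ref{S:KK}. It is a Kadec--Klee property for functionals on $\M+\M^\dagger$, and it is proved with a resolvent identity in place of structure theory.

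Section \ref{S:ext} contains the extension theorem and two further consequences for split algebras. One is a Kaplansky density theorem for $\M+\M^\dagger$ in $\V$ (Theorem \ref{T:Kap}). For maximal subdiagonal algebras in $\sigma$-finite von Neumann algebras this is due to Blecher and Labuschagne \cite[Theorem 3.2]{BL}, and maximality is automatic by recent work of Ji \cite{Ji}. The other is that $\V$ does not depend on the way $\M$ is represented (Theorem \ref{T:rigid}). This extends Kennedy's theorem to all split algebras and supplies the ingredient that was missing in \cite{CMT}. The question of when such independence holds is raised by Blecher and Magajna in \cite[Section 2]{BM}.

In Section \ref{S:analytic} we return to \eqref{Eq:CMT}. Let $\A$ be the tensor algebra of a $\rC^*$-correspondence over a unital $\rC^*$-algebra, acting on the Fock space induced from the universal representation of the coefficients. Let $\I_k\subset\A$ be the ideal of elements whose Fourier coefficients of degree less than $k$ vanish. The following is Theorem \ref{T:tensor}.

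\begin{theoremx}\label{T:B}
For every such tensor algebra there is a projection $\fq\in\A^{**}$ with $\J=\fT^{**}\fq$. Every analytic functional $\tau$ on $\cS$ satisfies
\[
\dist(\tau,\N)=\sup_{a\in\A,\ \|a\|\leq1}|\wh\tau(\fq a^*-a^*\fq)|=\lim_{k\to\infty}\|\tau|_{\I_k^\dagger}\|,
\]
and the distance is attained at an analytic functional. The analytic functionals modulo those in $\N$ form a space isometric to the predual of $\fq\fT^{**}(I-\fq)$.
\end{theoremx}

The equivalence \eqref{Eq:CMT} is the case where the correspondence is $\bC^d$ and the distance is zero. Theorem \ref{T:B} also covers $\A_\infty$, and more generally it imposes no finiteness condition on the correspondence.

Section \ref{S:mult} treats multiplier algebras. There we reach the conclusion that was left open in \cite[Section 6]{CMT}, without a Nevanlinna--Pick or maximality assumption (Theorem \ref{T:comm}).

\begin{theoremx}\label{T:C}
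Let $\cH$ be a regular unitarily invariant space on the unit ball $\bB_d$, and let $\A\subset B(\cH)$ be the norm closure of the polynomial multipliers. Every analytic functional on $\cS$ extends weak-$*$ continuously to $\V$, with the same norm.
\end{theoremx}

\section{Preliminaries}\label{S:prelim}

The symbols $\A,\M,\cS,\V,\fT,\N$ and $\J$ keep their meaning throughout. A star on a space denotes the dual, and a dagger denotes the set of adjoints. Unit balls are closed.

\subsection{Normal functionals and biduals}\label{SS:bidual}
A functional on a subspace of $B(\fH)$ is called \emph{normal} if it is the restriction of a weak-$*$ continuous functional on $B(\fH)$. Equivalently, it extends weak-$*$ continuously to the weak-$*$ closure of the subspace. The normal functionals on a weak-$*$ closed subspace $Y$ form a Banach space $Y_*$ whose dual is $Y$. A bounded functional on $\A+\A^\dagger$ or on $\cS$ is \emph{separately normal} if its restrictions to $\A$ and to $\A^\dagger$ are normal. This terminology applies in particular when $\A=\M$.

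We regard $\A^{**}\subset\cS^{**}$ as weak-$*$ closed subspaces of the von Neumann algebra $\fT^{**}$. The inclusion $\fT\subset B(\fH)$ extends to a weak-$*$ continuous $*$-homomorphism $Q:\fT^{**}\to B(\fH)$, and
\[
\J=\A^{**}\cap\ker Q.
\]
This is a weak-$*$ closed two-sided ideal of $\A^{**}$, namely the annihilator of the normal functionals on $\A$.

We will use three standard facts. First, a bounded functional $\sigma$ on a unital $\rC^*$-algebra can be written as $\langle\pi(\cdot)\xi,\eta\rangle$, where $\pi$ is a unital $*$-representation and $\|\xi\|=\|\eta\|=\|\sigma\|^{1/2}$; see \cite[Lemma 2.1]{CMT}.

Second, put $c_m(z)=(1+z+\dots+z^{m-1})/m$. If $r$ is a contraction on a Hilbert space, then by the mean ergodic theorem $c_m(r)$ converges strongly to the orthogonal projection onto $\ker(I-r)$. This way of producing projections in non-self-adjoint algebras is familiar from the theory of peak projections \cite{Hay}.

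Third, if $\re h\geq\delta I$ with $\delta>0$, then $\|e^{-xh}\|\leq e^{-\delta x}$ for $x\geq0$, so that
\begin{equation}\label{Eq:inv}
h^{-1}=\int_0^\infty e^{-xh}\,dx,\qquad\|h^{-1}\|\leq1/\delta.
\end{equation}
In particular, $h^{-1}$ lies in the unital norm closed algebra generated by $h$.

\subsection{Ample density}\label{SS:ample}
Put
\[
D_\A=\{(a,c)\in\A\times\A^\dagger:\|a+c\|\leq1\}.
\]
This is an absolutely convex subset of $\M\oplus\M^\dagger$, and $\A$ is amply dense when $D_\A$ is weak-$*$ dense in $D_\M$. We first give a dual formulation.

\begin{lemma}\label{L:dual}
The algebra $\A$ is amply dense in $\M$ if and only if every separately normal functional on $\A+\A^\dagger$ has a separately normal extension to $\M+\M^\dagger$ of the same norm.
\end{lemma}
\begin{proof}
A pair $(\phi,\psi)\in\M_*\oplus(\M^\dagger)_*$ lies in the polar of $D_\A$ exactly when
\[
|\phi(a)+\psi(c)|\leq\|a+c\|,\quad a\in\A,\ c\in\A^\dagger.
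\]
This says that $a+c\mapsto\phi(a)+\psi(c)$ is a well defined contractive functional on $\A+\A^\dagger$. Every separately normal contractive functional arises in this way from a unique pair. The same description holds for $D_\M$. Hence the extension property means that $D_\A$ and $D_\M$ have the same polar, and the bipolar theorem finishes the proof.
\end{proof}

Ample density implies the usual density of unit balls. The argument is the Cayley transform method of Kaplansky \cite{Kap}.

\begin{lemma}\label{L:ball}
If $\A$ is amply dense in $\M$, then the unit ball of $\A$ is weak-$*$ dense in that of $\M$. In this case, $\phi\in\A^*$ is normal if and only if $\wh\phi$ annihilates $\J$.
\end{lemma}
\begin{proof}
Let $x\in\M$ with $\|x\|<1$. Put $h=(I+x)(I-x)^{-1}$ and $a=\|h\|^{-1}h-I$. Then $\re h\geq0$, so $\|\re a\|\leq1$ and $(a/2,a^*/2)\in D_\M$. If $(b,c)\in D_\A$, then $\re(b+c^*)=\re(b+c)$ is a contraction. It follows that $a$ lies in the weak-$*$ closure of the convex set $\{b\in\A:\|\re b\|\leq1\}$, and hence is the strong limit of a net $(a_i)$ in that set.

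The elements $h_i=\|h\|(I+a_i)$ satisfy $\re h_i\geq0$. By \eqref{Eq:inv}, we have $\|(I+h_i)^{-1}\|\leq1$, and the contractions $x_i=(h_i-I)(h_i+I)^{-1}$ belong to $\A$. Moreover,
\[
x_i-x=2(I+h_i)^{-1}(h_i-h)(I+h)^{-1}
\]
tends to $0$ strongly. This proves the first statement. The restriction map $\M_*\to\A^*$ is therefore isometric. Its range is closed and has annihilator $\J$, which gives the second statement.
\end{proof}

\subsection{Gradings and Fej\'er means}\label{SS:Fejer}
Suppose that $\fH=\bigoplus_{k\geq0}\fH_k$. For $z\in\bT$, let $U_z$ be the unitary that acts as $z^k$ on $\fH_k$. With $dz$ denoting normalized Lebesgue measure, define
\[
\Phi_j(T)=\int_\bT z^{-j}U_zTU_z^*\,dz,\qquad \Sigma_n(T)=\sum_{|j|<n}\Big(1-\frac{|j|}n\Big)\Phi_j(T)
\]
for $T\in B(\fH)$. These maps are contractive and weak-$*$ continuous, each $\Sigma_n$ preserves adjoints, and $\Sigma_n(T)\to T$ in the weak-$*$ topology by Fej\'er's theorem. In particular, if $\Sigma_n(\M)\subset\A$ for all $n$, then $\A$ is amply dense in $\M$.

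\section{A Kadec--Klee property}\label{S:KK}

This section is modelled on the following classical observation. Suppose that $f_n,f\in L^1(\bT)$ and that $f_n\to f$ in norm as functionals on $H^\infty$ and on $\ol{H^\infty}$. By Kolmogorov's weak type inequality, $f_n\to f$ in measure. If also $\|f_n\|_1\to\|f\|_1$, then $f_n\to f$ in $L^1(\bT)$. We will reach the same conclusion for every split algebra.

The starting point is a way of modifying a real part so that it becomes the sum of an element of $\M$ and an element of $\M^\dagger$, both of controlled norm.

\begin{lemma}\label{L:res}
Let $a\in\M$, assume that $s=\re a$ is a contraction, and let $0<t<1$. Then $u=(I-ta)^{-1}$ and $v=(I+ta)^{-1}$ lie in $\M$ and have norm at most $(1-t)^{-1}$. Moreover,
\[
v^*su=\frac{u-v^*}{2t}.
\]
\end{lemma}
\begin{proof}
The first statement follows from \eqref{Eq:inv}. For the second, multiply the identity $2ts=(I+ta^*)-(I-ta)$ by $v^*$ on the left and by $u$ on the right.
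\end{proof}

We have no control on $\|a\|$, so it is not clear that $u$ and $v$ are close to $I$ when $t$ is small. The next lemma addresses this, and it is the only place where the splitting is used.

\begin{lemma}\label{L:tight}
Assume that $\M$ is split. Let $(s_n)$ be a sequence of self-adjoint contractions in $\M+\M^\dagger$, and let $t_n\in(0,1)$ tend to $0$. Then there are $a_n\in\M$ with $\re a_n=s_n$ such that $(I-t_na_n)^{-1}$ and $(I+t_na_n)^{-1}$ converge strongly to $I$.
\end{lemma}
\begin{proof}
Let $\Delta=\M\cap\M^\dagger$, and let $E:\M\to\Delta$ be a weak-$*$ continuous homomorphism fixing $\Delta$. If $s_n=b+c^*$ with $b,c\in\M$, then $s_n=\re(b+c)$. Put $a_n=b+c-i\im E(b+c)$. Then $\re a_n=s_n$ and $E(a_n)$ is self-adjoint. By \eqref{Eq:inv}, the spectrum of $a_n$ in $\M$ lies in the strip $|\re z|\leq1$. The same is then true of the spectrum of $E(a_n)$, so $\|E(a_n)\|\leq1$.

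Let $u_n=(I-t_na_n)^{-1}$. We have $\limsup\|u_n\|\leq1$, and $E(u_n)=(I-t_nE(a_n))^{-1}$ converges to $I$ in norm. Thus any weak-$*$ cluster point $r$ of $(u_n)$ is a contraction in $\M$ with $E(r)=I$. The projection $p=\lim_m c_m(r)$ lies in $\M$, and being self-adjoint it lies in $\Delta$. Therefore
\[
p=E(p)=\lim_m c_m(E(r))=I,
\]
which means that $r=I$. So $u_n\to I$ in the weak-$*$ topology. Since $\limsup\|u_n\|\leq1$, the convergence is strong. The same argument applies to $-a_n$.
\end{proof}

Strong convergence is normally invisible to functionals that are not normal, and it is not uniform over a sequence of functionals. A norm condition removes both problems.

\begin{lemma}\label{L:conc}
Let $\tau$ be a separately normal functional of norm $1$ on $\M+\M^\dagger$. Let $(\tau_n)$ be a sequence in the unit ball of $B(\fH)^*$ such that
\begin{equation}\label{Eq:sep}
\|(\tau_n-\tau)|_\M\|\to0\quad\text{and}\quad\|(\tau_n-\tau)|_{\M^\dagger}\|\to0.
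\end{equation}
Let $u_n,v_n\in\M$ converge strongly to $I$, with $\limsup\|u_n\|\leq1$ and $\limsup\|v_n\|\leq1$. Then, for every bounded sequence $(x_n)$ in $B(\fH)$,
\[
\tau_n(v_n^*x_nu_n)-\tau_n(x_n)\to0.
\]
\end{lemma}
\begin{proof}
It suffices to prove convergence along an arbitrary free ultrafilter $\cU$. Let $\B$ be the $\rC^*$-algebra of bounded sequences in $B(\fH)$, modulo those whose norms tend to $0$ along $\cU$. We write $[x_n]$ for the class of $(x_n)$ and identify $B(\fH)$ with the constant sequences. The functional $[x_n]\mapsto\lim_\cU\tau_n(x_n)$ is contractive, so there are a unital $*$-representation $\pi$ of $\B$ and vectors $\xi,\eta$ of norm at most $1$ such that
\[
\lim_\cU\tau_n(x_n)=\langle\pi([x_n])\xi,\eta\rangle,\quad[x_n]\in\B.
\]
The operator $r=\pi([u_n])$ is a contraction. Let $p$ be the projection onto $\ker(I-r)$.

Fix $a\in\M$ and $m\geq1$. The sequence $y_n=c_m(u_n)\,a\,c_m(u_n)$ is bounded in $\M$ and converges to $a$ strongly, hence in the weak-$*$ topology. Since $\tau$ is separately normal, \eqref{Eq:sep} gives $\tau_n(y_n)\to\tau(a)$ and $\tau_n(y_n^*)\to\tau(a^*)$. In other words,
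\[
\tau(a)=\langle c_m(r)\pi(a)c_m(r)\xi,\eta\rangle,\qquad\tau(a^*)=\langle\xi,c_m(r)\pi(a)c_m(r)\eta\rangle.
\]
Letting $m\to\infty$ and using linearity, we obtain
\[
\tau(s)=\langle\pi(s)p\xi,p\eta\rangle,\quad s\in\M+\M^\dagger.
\]
Because $\|\tau\|=1$, we must have $\|p\xi\|=\|p\eta\|=1$. Hence $p\xi=\xi$ and $p\eta=\eta$, so $\pi([u_n])$ fixes both $\xi$ and $\eta$. For the same reason, so does $\pi([v_n])$. We conclude that
\[
\lim_\cU\tau_n(v_n^*x_nu_n)=\langle\pi([x_n])\pi([u_n])\xi,\pi([v_n])\eta\rangle=\lim_\cU\tau_n(x_n).\qedhere
\]
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{T:KK}
Assume that $\M$ is split. Let $\tau$ be a separately normal functional on $\M+\M^\dagger$. Let $(\tau_n)$ be a sequence of functionals on $\M+\M^\dagger$ that satisfies \eqref{Eq:sep} and $\|\tau_n\|\leq\|\tau\|$. Then $\|\tau_n-\tau\|\to0$.
\end{theorem}
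\begin{proof}
We may assume that $\|\tau\|=1$. Extend $\tau$ and each $\tau_n$ to $B(\fH)$ without increasing norms. Let $\eps_n$ be the larger of the two norms in \eqref{Eq:sep}, and choose $t_n\in(0,1/2]$ with $t_n\to0$ and $\eps_n/t_n\to0$.

By taking real and imaginary parts, it is enough to show that $(\tau_n-\tau)(s_n)\to0$ for every sequence $(s_n)$ of self-adjoint contractions in $\M+\M^\dagger$. Choose $a_n$ as in Lemma \ref{L:tight}, and put $u_n=(I-t_na_n)^{-1}$ and $v_n=(I+t_na_n)^{-1}$. Lemma \ref{L:conc} applies both to $(\tau_n)$ and to the constant sequence $(\tau)$, so
\[
(\tau_n-\tau)(s_n)-(\tau_n-\tau)(v_n^*s_nu_n)\to0.
\]
On the other hand, Lemma \ref{L:res} gives $\|u_n\|,\|v_n\|\leq2$ and
\[
|(\tau_n-\tau)(v_n^*s_nu_n)|=\frac{|(\tau_n-\tau)(u_n-v_n^*)|}{2t_n}\leq\frac{2\eps_n}{t_n}\to0.\qedhere
\]
\end{proof}

We will use the theorem in the following form.

\begin{corollary}\label{C:Mazur}
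Assume that $\M$ is split, and let $\tau$ be a separately normal functional on $\M+\M^\dagger$. Let $K$ be a convex set of separately normal functionals on $\M+\M^\dagger$, each of norm at most $\|\tau\|$. If $\tau$ is a pointwise limit of a net in $K$, then $\tau$ lies in the norm closure of $K$.
\end{corollary}
\begin{proof}
Map each separately normal functional $\omega$ to the pair $(\omega|_\M,\omega|_{\M^\dagger})$ in the Banach space $\M_*\oplus(\M^\dagger)_*$, whose dual is $\M\oplus\M^\dagger$. The image of $\tau$ lies in the weak closure of the image of $K$, and hence in its norm closure by Mazur's theorem. So some sequence in $K$ satisfies \eqref{Eq:sep}, and Theorem \ref{T:KK} applies.
\end{proof}

\section{Weak-$*$ continuous extensions}\label{S:ext}

\subsection{The extension theorem}
We begin by approximating separately normal functionals by normal ones.

\begin{lemma}\label{L:approx}
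Assume that $\M$ is split, and let $\tau$ be a separately normal functional on $\M+\M^\dagger$. There are normal functionals $\omega_n$ on $B(\fH)$, with $\|\omega_n\|\leq\|\tau\|$, whose restrictions to $\M+\M^\dagger$ converge to $\tau$ in norm.
\end{lemma}
\begin{proof}
By Goldstine's theorem, a Hahn--Banach extension of $\tau$ to $B(\fH)$ is a pointwise limit of normal functionals of norm at most $\|\tau\|$. Apply Corollary \ref{C:Mazur} to the set of restrictions of all such functionals.
\end{proof}

To pass to the limit on $\V$ we need a density theorem. It follows from the same lemma.

\begin{theorem}\label{T:Kap}
If $\M$ is split, then for each $k\geq1$ the unit ball of $M_k(\M+\M^\dagger)$ is weak-$*$ dense in the unit ball of $M_k(\V)$.
\end{theorem}
\begin{proof}
The algebra $M_k(\M)$ is again split, so we may assume that $k=1$. Let $C$ be the weak-$*$ closure of the unit ball of $\M+\M^\dagger$. Then $Y=\bigcup_{N\geq1}NC$ is a subspace with $\M+\M^\dagger\subset Y\subset\V$. We claim that its unit ball is $C$.

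Let $x\in NC$ with $\|x\|\leq1$, and let $\psi$ be a normal functional on $B(\fH)$ with $|\psi|\leq1$ on $C$. Apply Lemma \ref{L:approx} to the restriction of $\psi$ to $\M+\M^\dagger$. The resulting $\omega_n$ are contractive on $B(\fH)$, and since $\psi-\omega_n$ is normal,
\[
|\psi(x)|\leq|\omega_n(x)|+|(\psi-\omega_n)(x)|\leq1+N\|(\psi-\omega_n)|_{\M+\M^\dagger}\|.
\]
Hence $|\psi(x)|\leq1$, and $x\in C$ by the bipolar theorem. This proves the claim. By the Krein--Smulian theorem, $Y$ is weak-$*$ closed. Thus $Y=\V$, and $C$ is the unit ball of $\V$.
\end{proof}

\begin{theorem}\label{T:ext}
Assume that $\M$ is split. The following statements are equivalent.
\begin{enumerate}[{\rm (i)}]
\item The algebra $\A$ is amply dense in $\M$.
\item Every separately normal functional on $\cS$ extends to a weak-$*$ continuous functional on $\V$ of the same norm.
\end{enumerate}
In particular, {\rm (ii)} holds when $\A=\M$.
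\end{theorem}
\begin{proof}
(ii) $\Rightarrow$ (i): Restrict the extension to $\M+\M^\dagger$ and use Lemma \ref{L:dual}. This implication does not require $\M$ to be split.

(i) $\Rightarrow$ (ii): By Lemma \ref{L:dual}, we may assume that the given functional $\tau$ is defined and separately normal on $\M+\M^\dagger$. Let $(\omega_n)$ be as in Lemma \ref{L:approx}. Theorem \ref{T:Kap} shows that
\[
\|(\omega_n-\omega_m)|_\V\|=\|(\omega_n-\omega_m)|_{\M+\M^\dagger}\|,
\]
so $(\omega_n|_\V)$ is a Cauchy sequence in $\V_*$. Its limit extends $\tau$ and has norm at most $\|\tau\|$.
\end{proof}

\subsection{Rigidity}
The next result extends the rigidity statements \cite[Theorem 3.6]{Ken} and \cite[Theorem 3.6]{CMT}, which concern isomorphisms of the weak-$*$ closure of $\A_d$. Note that the map is not assumed to be multiplicative.

\begin{theorem}\label{T:rigid}
Assume that $\M$ is split. Let $\rho:\M\to B(\fK)$ be a unital, completely contractive, weak-$*$ continuous linear map. Then $\rho$ has a unique weak-$*$ continuous completely positive extension $\Psi:\V\to B(\fK)$. If $\rho$ is completely isometric, then $\Psi$ is a completely isometric weak-$*$ homeomorphism onto the weak-$*$ closure of $\rho(\M)+\rho(\M)^\dagger$.
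\end{theorem}
\begin{proof}
By \cite[Proposition 3.5]{Pau}, the formula $\widetilde\rho(a+b^*)=\rho(a)+\rho(b)^*$ defines a unital completely contractive map on $\M+\M^\dagger$. Any positive extension of $\rho$ agrees with $\widetilde\rho$ there, which gives uniqueness.

For $\omega\in B(\fK)_*$, the functional $\omega\circ\widetilde\rho$ is separately normal. By Theorem \ref{T:ext}, it has a unique extension $T\omega\in\V_*$, and $T:B(\fK)_*\to\V_*$ is a linear contraction. The adjoint $\Psi=T^*$ is a weak-$*$ continuous extension of $\widetilde\rho$. It is completely contractive by Theorem \ref{T:Kap}, and hence completely positive because it is unital.

Suppose that $\rho$ is completely isometric. Then so is $\widetilde\rho$, by \cite[Proposition 3.5]{Pau} applied to $\rho^{-1}$. Let $\tau\in\V_*$ have norm $1$. Its restriction to $\M+\M^\dagger$ has norm $1$ by Theorem \ref{T:Kap}. By the Hahn--Banach and Goldstine theorems, this restriction is a pointwise limit of functionals $\omega\circ\widetilde\rho$ with $\omega$ in the unit ball of $B(\fK)_*$. Corollary \ref{C:Mazur} and Theorem \ref{T:Kap} now show that $\tau$ is a norm limit of such functionals $T\omega$. It follows that $\Psi$ is isometric. Applying this to each $M_k(\M)$, we see that $\Psi$ is completely isometric. Finally, a weak-$*$ continuous isometry has weak-$*$ closed range and is a weak-$*$ homeomorphism onto it \cite[Theorem A.2.5]{BLM}.
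\end{proof}

\subsection{A counterexample}
One may ask whether Theorem \ref{T:ext} holds for every unital weak-$*$ closed algebra. It does not.

\begin{example}\label{E:counter}
Let $(\R,\tr)$ be the hyperfinite $\mathrm{II}_1$ factor in its standard representation, viewed as the infinite tensor product of copies of $M_2$ with the normalized trace. Let $Y_n$ and $Z_n$ be the copies of
\[
\begin{bmatrix}0&1\\1&0\end{bmatrix}\quad\text{and}\quad\begin{bmatrix}1&0\\0&-1\end{bmatrix}
\]
in the $n$-th factor, and put $b_n=Z_n+i2^{-n}Y_n$. Since $b_n^2=(1-4^{-n})I$, the span $\B_n$ of $I$ and $b_n$ is an algebra. Let $\M$ be the weak-$*$ closure of $\bigcup_n\B_1\otimes\dots\otimes\B_n$. This is a commutative unital algebra. The contractions $Y_n=2^n\im b_n$ lie in $\M+\M^\dagger$. They are orthonormal in $L^2(\R,\tr)$, so they tend to $0$ in the weak-$*$ topology.

Define normal states on $\R$ by $\phi_0=\tr$ and
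\[
\phi_n(x)=\tr\big(x(I+Y_1)\cdots(I+Y_n)\big).
\]
Checking on $I$ and $b_n$, we see that $\tr(xY_n)=i2^{-n}\tr(xZ_n)$ for $x\in\B_n$. It follows, first for elementary tensors and then by weak-$*$ continuity, that
\[
\phi_n(x)-\phi_{n-1}(x)=\phi_{n-1}(xY_n)=i2^{-n}\phi_{n-1}(xZ_n),\quad x\in\M.
\]
Thus, on $\M$ the sequence $(\phi_n)$ converges to the normal functional
\[
\psi(x)=\tr(x)+i\sum_{n=1}^\infty2^{-n}\phi_{n-1}(xZ_n),\quad x\in\R.
\]
Let $\phi$ be a weak-$*$ cluster point of $(\phi_n)$ in the state space of $\R$. It agrees with $\psi$ on $\M$. Hence it is normal on $\M$, and being a state it is normal on $\M^\dagger$ as well. Since $\phi_n(Y_k)=1$ for $n\geq k$, we have $\phi(Y_k)=1$ for every $k$.

The functional $\tau=\phi-\psi$ therefore annihilates $\M$ and is normal on $\M^\dagger$. However, $\tau(Y_k)\to1$, so its restriction to $\M+\M^\dagger$ has no weak-$*$ continuous extension. Theorem \ref{T:rigid} also fails for this algebra: the unital weak-$*$ continuous complete isometry $x\mapsto x\oplus\phi(x)$ on $\M$ has no positive weak-$*$ continuous extension to $\V$.
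\qed
\end{example}

\section{The obstruction for analytic functionals}\label{S:analytic}

\subsection{The ideal $\J$}
We first complete the proof of Theorem \ref{T:A}.

\begin{corollary}\label{C:J}
Assume that $\M$ is split and that $\A$ is amply dense in $\M$. Then the following statements hold.
\begin{enumerate}[{\rm (i)}]
\item A functional $\tau\in\cS^*$ lies in $\N$ if and only if $\wh\tau$ annihilates $\J+\J^\dagger$. More precisely, $\dist(\tau,\N)$ is the norm of $\wh\tau$ on the weak-$*$ closure of $\J+\J^\dagger$.
\item An analytic functional $\tau$ lies in $\N$ if and only if $\wh\tau$ annihilates $\J^\dagger$.
\item Every analytic functional lies in $\N$ if and only if $\J=\J^\dagger$.
\end{enumerate}
\end{corollary}
\begin{proof}
By Lemma \ref{L:ball} and its adjoint version, $\tau$ is separately normal if and only if $\wh\tau$ annihilates $\J$ and $\J^\dagger$. By Theorem \ref{T:ext}, this happens if and only if $\tau\in\N$. Hence $\N^\perp$ is the weak-$*$ closure of $\J+\J^\dagger$ in $\cS^{**}$, and (i) follows from the Hahn--Banach theorem. If $\tau$ is analytic, then $\wh\tau$ vanishes on $\A^{**}\supset\J$, which gives (ii).

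The common kernel in $\cS^{**}$ of the analytic functionals is $\A^{**}$. By (ii), they all lie in $\N$ if and only if $\J^\dagger\subset\A^{**}$. Since $\ker Q$ is self-adjoint, this is equivalent to $\J^\dagger\subset\J$, and so to $\J=\J^\dagger$.
\end{proof}

\subsection{Structure projections}
We call a projection $\fq\in\fT^{**}$ a \emph{structure projection} for $\A$ if $\J=\fT^{**}\fq$. Such a projection is unique and belongs to $\J\subset\A^{**}$. Write $\fq^\perp=I-\fq$. Because $\J$ is an ideal in $\A^{**}$, we have
\begin{equation}\label{Eq:inv2}
\fq a\fq^\perp=0,\quad a\in\A^{**}.
\end{equation}
Both $\fT^{**}\fq$ and $\fq\fT^{**}$ are contained in $\cS^{**}$. Hence so is the corner $\cC=\fq\fT^{**}\fq^\perp$, and $\fq^\perp s\fq^\perp\in\cS^{**}$ whenever $s\in\cS^{**}$.

\begin{proposition}\label{P:q}
Assume that $\M$ is split, that $\A$ is amply dense in $\M$, and that $\A$ has a structure projection $\fq$. Let $\tau\in\cS^*$ be analytic and put $\tau_a(s)=\wh\tau(\fq^\perp s\fq^\perp)$. Then $\tau_a$ is an analytic functional in $\N$, and
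\[
\dist(\tau,\N)=\|\tau-\tau_a\|=\|\wh\tau|_\cC\|=\|\wh\tau|_{\J^\dagger}\|=\sup_{a\in\A,\ \|a\|\leq1}|\wh\tau(\fq a^*-a^*\fq)|.
\]
The map $\tau\mapsto\wh\tau|_\cC$ induces an isometry from $\A^\perp/(\A^\perp\cap\N)$ onto the predual of $\cC$.
\end{proposition}
\begin{proof}
For $s\in\cS$ we have $s=\fq^\perp s\fq^\perp+\fq s\fq^\perp+s\fq$, and $\wh\tau(s\fq)=0$ because $s\fq\in\A^{**}$. Thus
\[
(\tau-\tau_a)(s)=\wh\tau(\fq s\fq^\perp),
\]
and \eqref{Eq:inv2} shows that $\tau_a$ is analytic. By weak-$*$ continuity, $\wh{\tau_a}(x)=\wh\tau(\fq^\perp x\fq^\perp)$ for all $x\in\cS^{**}$. This vanishes on $\J+\J^\dagger$, so $\tau_a\in\N$ by Corollary \ref{C:J}. Since $\cC\subset\J^\dagger\subset\N^\perp$, we find
\[
\dist(\tau,\N)\leq\|\tau-\tau_a\|\leq\|\wh\tau|_\cC\|\leq\|\wh\tau|_{\J^\dagger}\|\leq\dist(\tau,\N).
\]

Next, \eqref{Eq:inv2} gives $\fq a^*-a^*\fq=\fq a^*\fq^\perp$ for $a\in\A^{**}$. The weak-$*$ continuous map $a\mapsto\fq a^*\fq^\perp$ carries the unit ball of $\A^{**}$ onto that of $\cC$, since for $c\in\cC$ it sends $c^*\in\J$ to $c$. By Goldstine's theorem, the supremum in the statement equals $\|\wh\tau|_\cC\|$.

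The equalities just proved show that the induced map on the quotient is isometric. If $\gamma$ is a weak-$*$ continuous functional on $\cC$, then $\tau(s)=\gamma(\fq s\fq^\perp)$ is analytic by \eqref{Eq:inv2} and satisfies $\wh\tau|_\cC=\gamma$. So the map is onto.
\end{proof}

Under the same hypotheses, the absence of singular summands in \cite[Theorem A]{CMT} and the continuity of absolute values in \cite[Theorem 5.1]{CMT} persist. Indeed, let $\tau\in\fT^*$ annihilate $\A$. With the conventions of \cite[Lemma 2.1]{CMT}, its absolute value is the positive functional $\omega=\wh\tau(f\,\cdot\,)$ for a partial isometry $f\in\fT^{**}$. Since $f\fq\in\J$, we have $\omega(\fq)=0$. By the Schwarz inequality, $\omega$ annihilates $\J+\J^\dagger$, so $\omega|_\cS\in\N$. Moreover, $\fq$ annihilates the cyclic vector in the GNS representation of $\omega$, so it acts as the identity on no non-zero reducing subspace.

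\subsection{Tensor algebras}
Let $D$ be a unital $\rC^*$-algebra and let $X$ be a $\rC^*$-correspondence over $D$ with unital left action; see \cite{MS98} for background. Let $\F(X)=\bigoplus_{k\geq0}X^{\otimes k}$ be the Fock module, where $X^{\otimes0}=D$. If $\fH_u$ is the space of the universal representation of $D$, put
\[
\fH=\F(X)\otimes_D\fH_u=\bigoplus_{k\geq0}\fH_k,\qquad\fH_k=X^{\otimes k}\otimes_D\fH_u.
\]
Each $x\in X^{\otimes k}$ gives a creation operator $L_x$ on $\fH$, which for $k=0$ is the left action of $D$. We have $L_xL_y=L_{x\otimes y}$, and $L_x^*L_y=L_{\langle x,y\rangle}$ when $x$ and $y$ have the same degree. Let $\I_k$ be the closed span of the $L_x$ with $x\in X^{\otimes j}$ and $j\geq k$. In this subsection, $\A$ is the \emph{tensor algebra} $\I_0$.

We use the maps $\Phi_j$ and $\Sigma_n$ from Subsection \ref{SS:Fejer}. For $x\in X^{\otimes k}$, we have $\Phi_k(L_x)=L_x$ and $\Phi_j(L_x)=0$ if $j\neq k$. Hence these maps leave $\A$, $\cS$ and $\M$ invariant. The next lemma relies on the Wold decomposition of Muhly and Solel \cite{MS99}, and we include the short argument for the case that we need.

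\begin{lemma}\label{L:Fejer}
For every $\tau\in\cS^*$ and $n\geq1$, the functional $\tau\circ\Sigma_n$ on $\cS$ extends to a normal functional on $B(\fH)$ of norm at most $\|\tau\|$.
\end{lemma}
\begin{proof}
Write a Hahn--Banach extension of $\tau$ to $\fT$ as $\langle\pi(\cdot)\xi,\eta\rangle$, where $\pi:\fT\to B(\fK)$ is a unital $*$-representation and $\|\xi\|\|\eta\|=\|\tau\|$. Let $S$ be the unilateral shift on $\ell^2$ with basis $(e_j)_{j\geq0}$, and put $t(x)=\pi(L_x)\otimes S^k$ for $x\in X^{\otimes k}$. These operators satisfy the same two relations as the $L_x$.

Let $\fK_k$ be the closed span of the ranges of the $t(x)$ with $x\in X^{\otimes k}$. These subspaces decrease from $\fK_0=\fK\otimes\ell^2$, and their intersection is zero since $\fK_k\subset\fK\otimes S^k\ell^2$. The subspace $\fL=\fK_0\ominus\fK_1$ reduces $t(D)$. The map $x\otimes\zeta\mapsto t(x)\zeta$ is a unitary from $X^{\otimes k}\otimes_D\fK_0$ onto $\fK_k$ that takes $X^{\otimes k}\otimes_D\fK_1$ onto $\fK_{k+1}$. It therefore takes $X^{\otimes k}\otimes_D\fL$ onto $\fK_k\ominus\fK_{k+1}$. Summing over $k$, we identify $\fK_0$ with $\F(X)\otimes_D\fL$ in such a way that the $t(x)$ become creation operators. The representation of $D$ on $\fL$ is contained in a multiple of the universal one, so there are a cardinal $\kappa$ and an isometry $W:\fK_0\to\fH^{(\kappa)}$ with $Wt(x)=L_x^{(\kappa)}W$ for all $x$.

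Let $e=n^{-1/2}(e_0+\dots+e_{n-1})$, so that $\langle S^ke,e\rangle=\max\{0,1-k/n\}$. The normal functional
\[
T\mapsto\langle T^{(\kappa)}W(\xi\otimes e),W(\eta\otimes e)\rangle
\]
has norm at most $\|\tau\|$, and it agrees with $\tau\circ\Sigma_n$ on every $L_x$ and every $L_x^*$.
\end{proof}

We now prove Theorem \ref{T:B}. The construction of $\fq$ from the intersection of the ideals $\I_k^{**}$ follows Davidson, Katsoulis and Pitts \cite{DKP}. For functionals on $\A_d$ itself, the use of these ideals to detect weak-$*$ continuity goes back to \cite{DLP}.

\begin{theorem}\label{T:tensor}
Let $\A$ be the tensor algebra of $X$. Then $\M$ is split, $\A$ is amply dense in $\M$, and $\A$ has a structure projection. Hence all conclusions of Proposition \ref{P:q} hold. In addition, every analytic functional $\tau$ on $\cS$ satisfies
\[
\dist(\tau,\N)=\lim_{k\to\infty}\|\tau|_{\I_k^\dagger}\|.
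\]
\end{theorem}
\begin{proof}
Elements of $\M$ are lower triangular with respect to the grading, and $\Phi_0$ takes the block diagonal part. So $\Phi_0$ is multiplicative on $\M$ and fixes $\M\cap\M^\dagger$. It maps $\M$ into the weak-$*$ closure of $\{L_x:x\in D\}$, which is a self-adjoint subalgebra of $\M$. Thus $\M$ is split.

Let $\tau$ be separately normal on $\cS$, with normal extensions $\phi$ on $\M$ and $\psi$ on $\M^\dagger$. Let $\omega_n$ be the extension of $\tau\circ\Sigma_n$ given by Lemma \ref{L:Fejer}. By weak-$*$ continuity, $\omega_n=\phi\circ\Sigma_n$ on $\M$ and $\omega_n=\psi\circ\Sigma_n$ on $\M^\dagger$. For $a\in\M$ and $c\in\M^\dagger$, we obtain
\[
|\phi(a)+\psi(c)|=\lim_n|\omega_n(a+c)|\leq\|\tau\|\|a+c\|.
\]
By Lemma \ref{L:dual}, $\A$ is amply dense.

We claim that
\begin{equation}\label{Eq:J}
\J=\bigcap_{k\geq1}\I_k^{**}.
\end{equation}
The operators in $Q(\I_k^{**})$ have range in $\bigoplus_{j\geq k}\fH_j$, so the intersection is contained in $\J$. Conversely, let $\phi\in\A^*$ vanish on $\I_k$. Then $\phi=\phi'\circ\Sigma_k$ on $\A$, where
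\[
\phi'=\sum_{j=0}^{k-1}\Big(1-\frac jk\Big)^{-1}\phi\circ\Phi_j.
\]
Applying Lemma \ref{L:Fejer} to an extension of $\phi'$ to $\cS$, we see that $\phi$ is normal, so $\wh\phi$ annihilates $\J$. Hence $\J\subset\I_k^{\perp\perp}=\I_k^{**}$, and \eqref{Eq:J} follows.

For $x\in X$ we have $L_x^*\I_{k+1}\subset\I_k$. By \eqref{Eq:J}, the space $\J$ is invariant under left multiplication by these $L_x^*$, as well as by $\A$. It is thus a weak-$*$ closed left ideal of $\fT^{**}$, and so it equals $\fT^{**}\fq$ for a projection $\fq$ \cite[Proposition 1.10.1]{Sak}.

Finally, let $\tau$ be analytic. The numbers $\|\tau|_{\I_k^\dagger}\|$ decrease, and by \eqref{Eq:J} they dominate $\|\wh\tau|_{\J^\dagger}\|$. Choose $x_k$ in the unit ball of $\I_k^{**}$ with $\wh\tau(x_k^*)=\|\tau|_{\I_k^\dagger}\|$. A weak-$*$ cluster point $x$ of $(x_k)$ lies in the unit ball of $\J$ and satisfies $\wh\tau(x^*)=\lim_k\|\tau|_{\I_k^\dagger}\|$. So the limit equals $\|\wh\tau|_{\J^\dagger}\|$, which is $\dist(\tau,\N)$ by Proposition \ref{P:q}.
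\end{proof}

When $D=\bC$ and $X=\bC^d$, we have $\A=\A_d$. The properties of the universal structure projection $\fq'$ listed in \cite[Subsection 2.2]{CMT} show that $\J=\A_d^{**}\fq'$. Thus $\fq$ and $\fq'$ are projections in $\J$ that are both right identities for $\J$, so they coincide. Theorem \ref{T:tensor} therefore contains \eqref{Eq:CMT}.

\section{Algebras of multipliers}\label{S:mult}

Let $\cH$ be a reproducing kernel Hilbert space on a set $\Omega$ whose kernel functions $k_x$ are all non-zero. Its multiplier algebra $\M(\cH)$ is a weak-$*$ closed unital subalgebra of $B(\cH)$. No further assumption is needed for the results of Section \ref{S:ext} to apply.

\begin{proposition}\label{P:mult}
The algebra $\M(\cH)$ is split.
\end{proposition}
\begin{proof}
Consider the equivalence relation on $\Omega$ generated by the pairs $(x,y)$ with $k_x(y)\neq0$. For each class $c$, let $P_c$ be the projection onto the closed span of $\{k_x:x\in c\}$. These projections are pairwise orthogonal with sum $I$, and $P_c$ is multiplication by the indicator function of $c$. Hence every bounded function that is constant on each class is a multiplier lying in the diagonal.

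Conversely, suppose that $M_f^*=M_g$. Then $\ol{f(x)}k_x=gk_x$, so $g(y)=\ol{f(x)}$ whenever $k_x(y)\neq0$. Taking $y=x$ gives $g=\ol f$, and it follows that $f$ is constant on each class.

Choose a point $x_c$ in each class, and let $e_c=k_{x_c}/\|k_{x_c}\|$. The map $T\mapsto\sum_c\langle Te_c,e_c\rangle P_c$ is weak-$*$ continuous on $B(\cH)$ and sends $M_f$ to $\sum_cf(x_c)P_c$. Its restriction to $\M(\cH)$ is the required homomorphism.
\end{proof}

Now let $\cH$ be a \emph{regular unitarily invariant space} on $\bB_d$, with $d$ finite. This means that its kernel is $\sum_{n\geq0}\alpha_n\langle z,w\rangle^n$, where $\alpha_0=1$, $\alpha_n>0$ and $\alpha_n/\alpha_{n+1}\to1$. Examples include the Drury--Arveson, Hardy and Bergman spaces on the ball, and the Dirichlet space on the disc. Let $\A=\A(\cH)$ be the norm closure of the polynomial multipliers.

We need the following theorem of Davidson and Hartz \cite{DH}, in the form recorded in \cite[Theorem 6.1]{CMT}. There is a central projection $\fe\in\A^{**}$ such that $\A^{**}\fe$ is a von Neumann algebra, and there is a weak-$*$ homeomorphic isomorphism $\Theta:\A^{**}(I-\fe)\to\M(\cH)$ with $\Theta(a(I-\fe))=a$ for $a\in\A$.

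A bounded functional on $\cS$ or $\fT$ is called \emph{Henkin} if its restriction to $\A$ is normal. Analytic functionals are Henkin, so our last result contains Theorem \ref{T:C}.

\begin{theorem}\label{T:comm}
Let $\cH$ be a regular unitarily invariant space on $\bB_d$ and let $\A=\A(\cH)$. Every Henkin functional on $\cS$ extends to a weak-$*$ continuous functional on $\V$ of the same norm.
\end{theorem}
\begin{proof}
Grade $\cH$ by the spaces of homogeneous polynomials. For a multiplier $f$, the operator $\Sigma_n(M_f)$ is multiplication by a Fej\'er mean of the homogeneous expansion of $f$, which is a polynomial. By Subsection \ref{SS:Fejer}, we have $\M=\M(\cH)$ and $\A$ is amply dense in $\M$. By Proposition \ref{P:mult}, $\M$ is split.

By weak-$*$ continuity, $Q(a)=\Theta(a(I-\fe))$ for all $a\in\A^{**}$. Hence $\J=\A^{**}\fe$ is a von Neumann algebra. Contractive homomorphisms between $\rC^*$-algebras preserve adjoints, so $\J$ is self-adjoint in $\fT^{**}$. If $\tau$ is Henkin, then $\wh\tau$ annihilates $\J=\J^\dagger$. Thus $\tau$ is separately normal by Lemma \ref{L:ball}, and Theorem \ref{T:ext} provides the extension.
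\end{proof}

\end{document}
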